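\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\vv}{\mathbf v}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Non-degeneracy of the lowest Dirac point in real honeycomb media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
General existence theorems for Dirac points in honeycomb media assume that an eigenvalue is simple in its symmetry class and that a certain velocity is nonzero. These conditions have been verified in asymptotic regimes and, by analytic continuation, outside unknown discrete sets of parameters. We prove that both hold at the lowest level for every real honeycomb material weight. The weight may be discontinuous, anisotropic, chiral and of any contrast. In particular, whenever the first two bands of the Maxwell operator meet at the $K$ point in a double eigenvalue, they meet in a Dirac cone. The same holds for honeycomb Schr\"odinger operators. For monotone media we prove that the first two bands always meet in this way. This covers TM waves for circular dielectric rods of every radius and contrast, and the cosine potential at every positive coupling. Finally, we show that the velocity can vanish at a higher level of a real weight, and at the lowest level of a complex weight.
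\end{abstract}

\section{Introduction}

Much of the theory of waves in honeycomb photonic crystals starts from a Dirac point, where two dispersion surfaces touch conically. Effective Dirac equations and protected edge states are both built on such a point. It is therefore important to know which media have one.

In a linear medium that is invariant in one direction, Maxwell's equations split into transverse electric (TE) and transverse magnetic (TM) parts. Each leads to an eigenvalue problem for $\Psi=(\Psi^\perp,\Psi^{(3)}):\R^2\to\C^2\times\C$,
\begin{equation}\label{maxwell}
\mathcal M_W\Psi:=W(x)\begin{pmatrix} i\nabla\Psi^{(3)}\\ i\nabla\cdot\Psi^\perp\end{pmatrix}=\omega\Psi,
\qquad W(x)=\begin{pmatrix}A(x)&0\\0&a(x)\end{pmatrix}.
\end{equation}
The material weight $W$ is Hermitian. It is real for time-reversal invariant materials, such as ordinary dielectrics, and complex for magneto-optic ones. TM waves in a non-magnetic material correspond to $A=I$, with $1/a$ the permittivity.

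\subsection{Motivation and main results}

Let $\tau=e^{2\pi i/3}$. For a honeycomb weight, rotation by $2\pi/3$ splits the Bloch waves at a vertex $K$ of the Brillouin zone into three sectors, labelled $1,\tau,\bar\tau$. Hu, Hong and Zhu \cite[Theorem 1]{HHZ} proved that $(K,\omega)$ is a Dirac point of $\mathcal M_W$ provided that
\begin{itemize}
\item[(H1)] $\omega$ is an eigenvalue at $K$ of multiplicity two;
\item[(H2)] its eigenspace lies in the sum of the sectors $\tau$ and $\bar\tau$;
\item[(H3)] the conical constant $C_D$, an integral of the eigenfunctions, is nonzero.
\end{itemize}
They checked these hypotheses at low contrast, under a condition on one Fourier coefficient. We obtain the following results, with no small or large parameter and no genericity assumption.
\begin{enumerate}
\item For every real honeycomb weight, the lowest eigenvalue of each sector is simple in that sector, and $C_D>0$ at the lowest eigenvalue of the sector $\tau$ (Theorem \ref{main}). For the first two bands, (H1) therefore implies (H2) and (H3). The lowest $\tau$-level fails to be a Dirac point only when it coincides with a level of the sector $1$, as it does in a homogeneous medium. Even then the bands separate linearly.
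\item If $A=I$ and the medium is mirror symmetric and monotone on a fundamental triangle, then (H1) holds too, and the first two bands form a Dirac cone (Theorem \ref{mono}).
\item Neither ``real'' nor ``lowest'' can be removed from the first result. In each case there is a honeycomb weight satisfying (H1) and (H2) with $C_D=0$ (Theorem \ref{sharp}).
\end{enumerate}
The first two results also hold for Schr\"odinger operators.

\subsection{Relation to previous studies and outline}

Fefferman and Weinstein \cite{FW} proved that $-\Delta+\varepsilon V$ has Dirac points for all $\varepsilon$ outside a closed countable set, provided one Fourier coefficient of the honeycomb potential $V$ is nonzero. Berkolaiko and Comech \cite{BC} gave an approach through representation theory. Lee-Thorp, Weinstein and Zhu \cite{LWZ} treated smooth divergence-form operators, with a discrete exceptional set. Strong binding was studied in \cite{FLW} and small obstacles in \cite{LLZ}. Work on edge states often takes non-degeneracy as an assumption; see for example \cite{LLQZ}.

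Two papers on discontinuous media are closest to ours. Cassier and Weinstein \cite{CW} obtain Dirac points for TE waves at high contrast, assuming that the velocity is nonzero, which they verify numerically. Theorem \ref{main} proves this assumption for their first two bands. Huang, Li and Liu \cite{HLL} obtain Dirac points for TM waves at sufficiently high contrast, for all inclusion sizes outside a discrete set. For circular inclusions, Theorem \ref{mono} removes both restrictions.

Our method is different. We view a sector as an Aharonov--Bohm problem on a sphere and show that its ground states have as few vortices as topology permits. This fixes the sign of a Jacobian, which in turn prevents the velocity from vanishing. Simplicity of Floquet ground states in periodic planar strips with a mirror symmetry was proved by Helffer, Hoffmann-Ostenhof and Nadirashvili \cite{HHN}. We also borrow some classical tools: Courant's cutting argument, Gale's theorem on network flows \cite{Gale}, the primitive of a Wronskian as in the Moutard transformation, and the Hopf bundle around a level crossing \cite{Simon}.

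Section \ref{s2} sets up the problem. Section \ref{s3} counts vortices, and Section \ref{s4} proves the main theorem. Monotone media are treated in Section \ref{s5} and the counterexamples in Section \ref{s6}. Section \ref{s7} concludes.

\section{Honeycomb media and symmetry sectors}\label{s2}

\subsection{Lattice and material weights}

We identify $x=(x_1,x_2)$ with $z=x_1+ix_2$. Let $R$ and $J$ be the counterclockwise rotations by $2\pi/3$ and $\pi/2$. Put
\[
\Lambda=\Z+\tau\Z,\qquad K=(4\pi/3,0),\qquad z_A=\tfrac12+\tfrac{i}{2\sqrt3},\qquad z_B=\overline{z_A},
\]
and let $\Omega$ be a period cell. This is the lattice of \cite{HHZ} turned through a right angle. The honeycomb sites are $\{z_A,z_B\}+\Lambda$. We have $e^{iK\cdot \ell}=\bar\tau$ for $\ell=1$ and $\ell=\tau$. The sublattice on which $e^{iK\cdot\ell}=1$ is $\Lambda_3=(1-\tau)\Lambda$, of index three.

\begin{definition}
A honeycomb weight is a measurable, $\Lambda$-periodic, Hermitian, bounded and uniformly positive $W$ as in \eqref{maxwell} such that
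\[
A(Rx)=RA(x)R^T,\qquad a(Rx)=a(x),\qquad \overline{W(-x)}=W(x).
\]
It is called real if $A$ has real entries.
\end{definition}

For $\omega>0$, the solutions of \eqref{maxwell} are $\Psi=(i\omega^{-1}A\nabla u,u)$, where
\begin{equation}\label{scalar}
-\nabla\cdot A\nabla u+Vu=\lambda\rho u
\end{equation}
with $\rho=1/a$, $\lambda=\omega^2$ and $V=0$. To include Schr\"odinger operators, we allow any bounded potential $V\ge0$ that is $\Lambda$-periodic, even and $R$-invariant. When $\rho=1$, the condition $V\geq0$ is only a normalization.

\subsection{Sectors and the conical constant}

For $k\in\{0,K,-K\}$ and $\sigma\in\{1,\tau,\bar\tau\}$, set
\[
H_{k,\sigma}=\{u\in H^1_{\rm loc}(\R^2):\ u(x+\ell)=e^{ik\cdot\ell}u(x)\ \ (\ell\in\Lambda),\ \ u(\tau z)=\sigma u(z)\}.
\]
Let $\mu_\sigma>0$ be the lowest eigenvalue of \eqref{scalar} in $H_{K,\sigma}$. The map $u\mapsto\overline{u(-\,\cdot)}$ exchanges $H_{K,\tau}$ and $H_{K,\bar\tau}$, so these sectors have the same spectrum.

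For an eigenfunction $f\in H_{K,\tau}$, put $g(x)=f(-x)$ and
\begin{equation}\label{vel}
\vv(f)=\int_\Omega\bigl(f\,\bar A\nabla g-g\,A\nabla f\bigr)\,dx\in\C^2 .
\end{equation}
When $V=0$ and $\int_\Omega\rho|f|^2=1$, substituting $\Psi_1=2^{-1/2}(i\omega^{-1}A\nabla f,f)$ in the definition of $C_D$ in \cite{HHZ} gives
\[
C_D=\frac{|\vv(f)|}{2\sqrt2\,\omega}.
\]

We call $(K,\lambda)$ a \emph{Dirac point} if $\lambda$ has multiplicity two at $K$ and the two bands through it equal $\lambda\pm c|\kappa|+O(|\kappa|^2)$ at $K+\kappa$, with $c>0$. We recall the standard perturbation argument \cite{FW,HHZ}.

\begin{lemma}\label{pert}
Let $f\in H_{K,\tau}$ be a normalized eigenfunction with eigenvalue $\lambda$, and let $c=|\vv(f)|/\sqrt2$. At $K+\kappa$, the highest band through $(K,\lambda)$ is at least $\lambda+c|\kappa|+O(|\kappa|^2)$, and the lowest is at most $\lambda-c|\kappa|+O(|\kappa|^2)$. Both bounds are equalities if $\lambda$ has multiplicity two at $K$.
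\end{lemma}

\begin{proof}
Passing to $K+\kappa$ replaces $\nabla$ by $\nabla+i\kappa$ in the energy form. By degenerate perturbation theory \cite{Kato}, the bands equal, up to $O(|\kappa|^2)$, $\lambda$ plus the eigenvalues of the Hermitian matrix
\[
i\kappa\cdot\int_\Omega\bigl(u_l\bar A\nabla\bar u_j-\bar u_jA\nabla u_l\bigr)\,dx,
\]
where $(u_j)$ is an orthonormal eigenbasis. Consider the block belonging to $f$ and $\bar g$. Its diagonal integrals are $R$-invariant vectors, so they vanish. Its off-diagonal entry is $i\kappa\cdot\vv(f)$. By rotation symmetry, $\vv(f)$ lies in a fixed eigenline $\C(1,\pm i)$ of $R$. The block thus has eigenvalues $\pm c|\kappa|$, and the min--max principle finishes the proof.
\end{proof}

\subsection{Two quotient spheres}

From here to the end of Section \ref{s5}, the weight is real. Let $G$ and $G_3$ be the groups of maps $z\mapsto\tau^jz+\ell$ with $\ell\in\Lambda$ and $\ell\in\Lambda_3$ respectively. The quotient of the plane by either group is a sphere $\Sigma$ with three cone points, the images of the rotation centres.

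We use spaces $\HH$ of $H^1_{\rm loc}$ functions that transform by a character of the group. At a cone point $p$, define $\nu(p)\in\{0,\pm\frac13\}$ by requiring that the rotation by $2\pi/3$ about $p$ multiply the functions of $\HH$ by $e^{2\pi i\nu(p)}$. Put $\nu=0$ elsewhere. There are two cases.

\smallskip
\emph{Case I:} $\Sigma=\C/G$ and $\HH=H_{K,\sigma}$. The rotations about $0,z_A,z_B$ are $\tau z$, $\tau z+1$, $\tau z-\tau$, with multipliers $\sigma,\sigma\bar\tau,\sigma\tau$. So $\nu$ takes each of the values $0,\frac13,-\frac13$ at one cone point.

\smallskip
\emph{Case II:} $\Sigma=\C/G_3$, and $\HH$ consists of the $\Lambda_3$-periodic functions with $u(\tau z)=\tau u(z)$. The cone points are the three classes of $\Lambda/\Lambda_3$, and $\nu=\frac13$ at each. Diagonalizing the translation by $1$ gives
\begin{equation}\label{split}
\HH=H_{0,\tau}\oplus H_{K,\tau}\oplus H_{-K,\tau}.
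\end{equation}

In either case, let $\mu$ be the lowest eigenvalue in $\HH$. Write $|\xi|_A^2=\bar\xi\cdot A\xi$ and
\[
Q(u)=\int_\Sigma\bigl(|\nabla u|_A^2+(V-\mu\rho)|u|^2\bigr)\,dx .
\]
Then $Q\ge0$ on $\HH$. A nonzero $u\in\HH$ with $Q(u)=0$ solves \eqref{scalar} and is called a \emph{ground state}.

\section{Vortices of ground states}\label{s3}

In this section $A,\rho,V$ are real-analytic, so ground states are real-analytic as well. Let $u$ be a ground state in Case I or II.

We use the local structure of the zero set of a nonzero real-analytic function in the plane. Near each of its points, it consists of that point and a finite, even number of half-branches, possibly none \cite{Sullivan}.

\subsection{Zeros and phase lines}

\begin{lemma}\label{finite}
The ground state $u$ has finitely many zeros on $\Sigma$.
\end{lemma}

\begin{proof}
Let $\nu(p)\neq0$, so that $u(p)=0$. By symmetry $A(p)$ is scalar. The lowest Taylor term of $u$ at $p$ is therefore harmonic, say $\alpha(z-p)^n+\beta\overline{(z-p)}{}^n$. The numbers $\tau^n$ and $\tau^{-n}$ cannot both equal $e^{2\pi i\nu(p)}\ne1$. Hence $\alpha\beta=0$, and $p$ is an isolated zero.

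At any other rotation centre, the number of half-branches of the zero set is even and divisible by three. So the non-isolated zeros form a finite graph in $\Sigma$ with all degrees even. If this graph is nonempty, it contains a Jordan curve. Let $U$ be one side of the curve. Then $u1_U\in\HH$, and testing \eqref{scalar} with it gives $Q(u1_U)=0$. Thus $u1_U$ is a ground state that vanishes on an open set, contrary to analyticity.
\end{proof}

Write $u=re^{i\phi}$ away from the zeros. The closed form $d\phi$ descends to $\Sigma$. Let $2\pi m(p)$ be its period around $p\in\Sigma$. Then $m-\nu$ is integer valued. Away from the cone points, $m(p)$ is the local degree of $u$.

The current $j=\Im(\bar uA\nabla u)=r^2A\nabla\phi$ is divergence free, so $-Jj=\nabla\psi$ for a function $\psi$ on the plane. Each group element changes $\psi$ by a constant. The constant is zero because the group is generated by rotations of order three. So $\psi$ is a function on $\Sigma$, and
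\begin{equation}\label{area}
d\psi\wedge d\phi=r^2|\nabla\phi|_A^2\,dx .
\end{equation}

Let $P=\{j=0\}\subset\Sigma$. It contains the zeros of $u$ and the cone points. The phase is nonconstant, since it has a nonzero period, and it solves $\nabla\cdot(r^2A\nabla\phi)=0$. Its critical points are therefore isolated, again by inspection of the lowest Taylor term. The analytic set $P$ thus contains no arc, and is finite. On $\Sigma\setminus P$ the pair $(\psi,\phi)$ gives local coordinates.

A \emph{flow} on $P$ is an array $F=(F_{pq})_{p,q\in P}$ of nonnegative numbers. Its divergence is $\dv F(p)=\sum_q(F_{pq}-F_{qp})$.

\begin{lemma}\label{flow}
There is a flow $F$ on $P$ with $\dv F=m$ and the following property. If $0\le F'\le2F$ and $\dv F'$ is integer valued, then $F'=0$.
\end{lemma}

\begin{proof}
Call the trajectories of the smooth field $-Jr^2\nabla\phi$ in $\Sigma\setminus P$ \emph{phase lines}. Along them $\phi$ is constant and $\psi$ is strictly increasing. Their limit sets are thus connected subsets of $P$, so each phase line runs from a point $p\in P$ to a point $q\in P$ with $\psi(p)<\psi(q)$.

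Let $U_{pq}$ be the union of the phase lines from $p$ to $q$; it is a Borel set. Put $F_{pq}=0$ if it is empty. Otherwise choose $c\in(\psi(p),\psi(q))\setminus\psi(P)$. Each line in $U_{pq}$ crosses the compact curve $\{\psi=c\}$ exactly once, and we set
\[
F_{pq}=\frac1{2\pi}\int_{U_{pq}\cap\{\psi=c\}}|d\phi|.
\]
The set $U_{pq}$ has positive area exactly when $F_{pq}>0$.

In a coordinate rectangle, $1_{U_{pq}}$ depends only on $\phi$. So $1_{U_{pq}}d\phi$ is locally the differential of a Lipschitz function on $\Sigma\setminus P$. If $\zeta$ is smooth, and constant near each point of $P$, integration along phase lines gives
\[
\int_{U_{pq}}d\zeta\wedge d\phi=2\pi F_{pq}\,\bigl(\zeta(q)-\zeta(p)\bigr).
\]
Taking cutoff functions for $\zeta$, we find that $1_{U_{pq}}d\phi$ has period $2\pi F_{pq}$ around $p$, period $-2\pi F_{pq}$ around $q$, and period zero around the other points of $P$. Summation gives $\dv F=m$.

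Now let $F'$ be as in the statement. Put $t=F'_{pq}/F_{pq}$ on $U_{pq}$, with $0/0=0$, so that $0\le t\le2$. The closed form $t\,d\phi$ has periods $2\pi\dv F'\in2\pi\Z$. Since $\Sigma$ is a sphere, $\eta=\exp(-i\int t\,d\phi)$ is single valued on $\Sigma\setminus P$. The function $u\eta$ has bounded gradient, so it belongs to $\HH$, and
\[
0\le Q(u\eta)=Q(u\eta)-Q(u)=\int_\Sigma\bigl((1-t)^2-1\bigr)r^2|\nabla\phi|_A^2\,dx\le0 .
\]
Hence $t\in\{0,2\}$ almost everywhere, and $u\eta$ is a ground state. Its current $(1-t)j$ is then continuous, so $t$ is almost everywhere constant on the connected set $\Sigma\setminus P$. The value $2$ would make $2m$ integer valued, which fails where $\nu\ne0$. So $t=0$ and $F'=0$.
\end{proof}

\subsection{The vortex count}

For $S\subset P$, write $n(S)=\sum_{p\in S}n(p)$ and $F^+(S)=\sum_{p\in S,\,q\notin S}F_{pq}$. Gale's theorem \cite{Gale} states the following. If $n:P\to\R$ satisfies $n(P)=0$, then a flow $F'\le2F$ with $\dv F'=n$ exists if and only if
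\begin{equation}\label{gale}
n(S)\le2F^+(S)\qquad\text{for all }S\subset P .
\end{equation}
Let $\delta_q$ denote the indicator function of the point $q$.

\begin{prop}\label{count}
In Case I, $m=\nu$. In Case II, $m=\nu-\delta_q$ for some $q\in\Sigma$.
\end{prop}

\begin{proof}
By Lemma \ref{flow}, an integer valued $n$ with $n(P)=0$ that satisfies \eqref{gale} must vanish. Only sets with $n(S)\ge1$ need to be checked. Note that $m(P)=0$ and $F^+(S)\ge m(S)$. Put $n_0=m-\nu$.

In Case I, $n_0(P)=0$. If $n_0(S)\ge1$, then $2F^+(S)\ge2n_0(S)-\frac23\ge n_0(S)$. Hence $n_0=0$.

In Case II, $n_0(P)=-1$ and $F^+(S)\ge n_0(S)$ for all $S$. Choose $q$ with $n_0(q)<0$. It suffices to prove \eqref{gale} for $n_0+\delta_q$. Suppose that it fails for a set $S$. Then
\[
\max\{0,2n_0(S)\}\le2F^+(S)<n_0(S)+\delta_q(S).
\]
This forces $q\in S$, $n_0(S)=0$ and $F^+(S)<\frac12$. Consider $n=n_01_S$, which has sum zero. Let $S'$ be a set with $n(S')=k\ge1$. An edge leaving $S\cap S'$ leaves $S$ or $S'$, so
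\[
F^+(S')\ge F^+(S\cap S')-F^+(S)\ge k-\tfrac12\ge\tfrac k2 .
\]
Thus $n$ satisfies \eqref{gale} and vanishes. This contradicts $n(q)<0$.
\end{proof}

\subsection{A gap inequality}

The next estimate gives simplicity in a form that survives the passage to rough coefficients.

\begin{prop}\label{gap}
In Case I, every $v\in\HH$ satisfies
\[
\int_\Sigma|u\nabla v-v\nabla u|_A^2\,dx\le3\,\|u\|_\infty^2\,Q(v).
\]
\end{prop}

\begin{proof}
Points have zero capacity, so we may assume that $v$ is smooth and vanishes near $P$. Then $w=v/u$ is a function on $\Sigma$. Testing the equation for $u$ with $|w|^2\bar u$ gives
\begin{equation}\label{gs}
Q(v)=\int_\Sigma r^2|\nabla w|_A^2\,dx+2\int_\Sigma d\psi\wedge\Im(\bar w\,dw).
\end{equation}

For $c\notin\psi(P)$, each component of $\{\psi=c\}$ is a Jordan curve along which $\phi$ is strictly monotone. The total change of $\phi$ is $\pm2\pi$ times the sum of $m$ on one side of the curve. It is nonzero, so by Proposition \ref{count} its modulus is $2\pi/3$. On this curve $w$ is thus a Fourier series in $e^{3i\phi}$, and
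\[
\Bigl|\oint\Im(\bar w\,dw)\Bigr|\le\frac13\oint|\partial_\phi w|^2\,|d\phi| .
\]
Here $\partial_\phi w=(j\cdot\nabla w)/(j\cdot\nabla\phi)$, so $|\partial_\phi w|\,|\nabla\phi|_A\le|\nabla w|_A$ by the Cauchy--Schwarz inequality. Integrate in $c$ and use \eqref{area}. The last term of \eqref{gs} is then at most $\frac23$ of the first in modulus. Hence $Q(v)\ge\frac13\int r^2|\nabla w|_A^2$. Finally, $u\nabla v-v\nabla u=u^2\nabla w$.
\end{proof}

\section{Conical degeneracy at the lowest level}\label{s4}

\subsection{A maximum principle}

Let $f$ be a ground state in $H_{K,\tau}$. Since the weight is real, it is even, and $g(x)=f(-x)\in H_{-K,\tau}$ solves the same equation. The field $A(f\nabla g-g\nabla f)$ is therefore $\Lambda$-periodic and divergence free. Define $Y:\R^2\to\C$ by
\begin{equation}\label{Y}
\nabla Y=JA(f\nabla g-g\nabla f),\qquad Y(0)=0 .
\end{equation}
Then $Y(\tau z)=\tau^2Y(z)$. Moreover, $Y$ is $\Lambda$-periodic if and only if $\vv(f)=0$.

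\begin{prop}\label{maxp}
Suppose that the coefficients are real-analytic. For every $c\in\C$ and every bounded open set $D$,
\begin{equation}\label{mp}
\max_{\overline D}\Re(\bar cY)=\max_{\partial D}\Re(\bar cY).
\end{equation}
\end{prop}

\begin{proof}
The ground state space of Case II splits according to \eqref{split}. A ground state in $H_{0,\tau}$ would have local degree congruent to $1$ modulo $3$ at both $z_A$ and $z_B$. These are distinct points of $\C/G_3$ and are not cone points, so Proposition \ref{count} rules this out. The other two summands are exchanged by $x\mapsto-x$. Consequently $g-bf$ is a ground state of Case II for every $b\in\C$.

Consider $w=g/f$ on $\{f\neq0\}$, a set disjoint from $\Lambda$. Write $\Jac$ for the Jacobian determinant of a map $\R^2\to\C=\R^2$. If $\Jac w(p)>0$, then $g-w(p)f$ has a zero of degree $+1$ at $p$, contrary to Proposition \ref{count}. Hence $\Jac w\le0$.

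The function $w$ is not constant, since $f$ and $g$ have different quasi-momenta. If $\Jac w$ vanished identically, $w$ would have rank one on an open set. Some $g-bf$ would then vanish on an arc, contrary to Lemma \ref{finite}. Since $\nabla Y=f^2JA\nabla w$, the analytic function
\[
\Jac Y=|f|^4\det A\,\Jac w
\]
is therefore negative almost everywhere.

Write $\bar cY=y_1+iy_2$ with $c\ne0$. If \eqref{mp} failed, some set $U=\{x\in D:y_1>t\}$ would be nonempty and relatively compact in $D$. Stokes' theorem would give $|c|^2\int_U\Jac Y=\int_Dd(y_1-t)^+\wedge dy_2=0$, a contradiction.
\end{proof}

\subsection{Existence of Dirac points}

We need two facts about \eqref{scalar} with real, bounded, measurable coefficients in the plane. First, by Meyers' theorem \cite{Meyers}, an $H^1_{\rm loc}$ bound on a solution implies a $W^{1,p}_{\rm loc}$ bound for some $p>2$. The exponent and the constants depend only on the ellipticity and the bounds of the coefficients. Second, a solution that vanishes on an open set vanishes identically \cite{Al}. Together these show that two solutions $f\not\equiv0$ and $v$ with $f\nabla v=v\nabla f$ are proportional.

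\begin{theo}\label{main}
Let $W$ be any real honeycomb weight, and let $V$ be as in Section \ref{s2}.
\begin{enumerate}
\item[(i)] For each $\sigma$, the eigenvalue $\mu_\sigma$ is simple in $H_{K,\sigma}$.
\item[(ii)] The ground state $f\in H_{K,\tau}$ satisfies $\vv(f)\ne0$. In the Maxwell case, $C_D>0$.
\item[(iii)] $(K,\mu_\tau)$ is a Dirac point if and only if $\mu_\tau$ is not an eigenvalue in $H_{K,1}$. In all cases, the highest and lowest bands through $(K,\mu_\tau)$ leave it linearly in every direction.
\item[(iv)] The lowest eigenvalue at $K$ has multiplicity one, two or three, according as $\mu_1<\mu_\tau$, $\mu_1>\mu_\tau$ or $\mu_1=\mu_\tau$. When the multiplicity is two, it is a Dirac point. The first two positive bands of $\mathcal M_W$ are then
\[
\omega_{1,2}(K+\kappa)=\sqrt{\mu_\tau}\mp C_D|\kappa|+O(|\kappa|^2).
\]
\end{enumerate}
\end{theo}

\begin{proof}
Convolve $A,\rho,V$ with radial Gaussians whose widths tend to zero. The resulting coefficients $A_n,\rho_n,V_n$ are real-analytic, have the same symmetries and bounds, and converge almost everywhere. Let $f_n\in H_{K,\sigma}$ be normalized ground states, with eigenvalues $\mu^{(n)}$ and forms $Q_n$.

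The Rayleigh quotient gives $\limsup\mu^{(n)}\le\mu_\sigma$. By Meyers' estimate, a subsequence of $f_n$ converges uniformly, and weakly in $W^{1,p}_{\rm loc}$, to a normalized $f\in H_{K,\sigma}$. We may assume that $\mu^{(n)}$ converges. Then $f$ solves \eqref{scalar} with eigenvalue $\lim\mu^{(n)}\le\mu_\sigma$. So $f$ is a ground state and $\mu^{(n)}\to\mu_\sigma$.

(i) Let $v\in H_{K,\sigma}$ be any ground state. Then $Q_n(v)\to Q(v)=0$. Proposition \ref{gap} gives $f_n\nabla v-v\nabla f_n\to0$ in $L^2$. Hence $f\nabla v=v\nabla f$, and $v$ is a multiple of $f$.

(ii) Take $\sigma=\tau$. The functions $Y_n$ defined by \eqref{Y} are bounded in $W^{1,p}_{\rm loc}$, and $\nabla Y_n\rightharpoonup\nabla Y$. So $Y_n\to Y$ locally uniformly, and $Y$ satisfies \eqref{mp}. Also $Y\not\equiv0$, because $f$ and $g$ are not proportional.

Suppose that $\vv(f)=0$, so that $Y$ is periodic. Let $c=Y(z_0)\neq0$ be a value of largest modulus, and put
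\[
U=\{\Re(\bar cY)>\tfrac12|c|^2\}.
\]
On $U$, the argument of $Y$ differs from that of $c$ by less than $\pi/3$. Since $Y(\tau z)=\tau^2Y(z)$, the periodic sets $U$ and $\tau U$ are disjoint.

Let $C$ be the component of $\{\Re(\bar cY)>\frac34|c|^2\}$ that contains $z_0$. By \eqref{mp} it is unbounded. By uniform continuity, its $\delta$-neighbourhood lies in $U$ for some $\delta>0$. Since $\C/\Lambda$ is compact, there are $x,x'\in C$ and $\ell\in\Lambda\setminus\{0\}$ with $|x'-x-\ell|<\delta$. Thus $U$ contains a path from $x$ to $x+\ell$.

On the torus $\C/\Lambda$, the set $U$ therefore contains a loop of homology class $\ell$, and $\tau U$ contains a loop of class $\tau\ell$. These classes are linearly independent, so the loops have nonzero intersection number and must meet. This contradiction proves (ii).

Parts (iii) and (iv) follow from (i), (ii) and Lemma \ref{pert}.
\end{proof}

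\section{Dirac points at every contrast}\label{s5}

By Theorem \ref{main}, the first two bands form a Dirac cone exactly when $\mu_\tau<\mu_1$. We now prove this inequality under an explicit condition on the medium.

In this section $A=I$, and $\rho,V$ are also invariant under $z\mapsto\bar z$. The lines $x_1\in\frac12\Z$ and $x_2\in\frac{\sqrt3}2\Z$, and their rotations, are then mirrors of the medium. The open right triangle $T$ with vertices $0,\frac12,z_A$ is a fundamental domain for the resulting symmetry group.

\begin{definition}
Such a medium is monotone if $\rho$ and $-V$ are nondecreasing in $x_1$ and in $x_2$ on $T$, and are not both constant.
\end{definition}

On $T$, the nearest honeycomb site is $z_A$ and the nearest lattice point is $0$. So circular rods of higher permittivity centred at the honeycomb sites form a monotone medium, whatever their radius and contrast, as long as they do not fill the plane. The same holds for circular holes centred on $\Lambda$.

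Another example is $\rho=1$, $V=\varepsilon(V_\circ+3)$ with any $\varepsilon>0$. Here $V_\circ$ is the usual sum of three cosines,
\[
V_\circ=\cos2\vartheta+2\cos(2\pi x_1)\cos\vartheta,\qquad \vartheta=2\pi x_2/\sqrt3 .
\]
Indeed, $0<\vartheta<\pi/3$ on $T$, so there
\begin{equation}\label{cos}
-\partial_1V_\circ=4\pi\sin(2\pi x_1)\cos\vartheta>0,\qquad
-\partial_2V_\circ=\tfrac{4\pi}{\sqrt3}\sin\vartheta\,\bigl(2\cos\vartheta+\cos2\pi x_1\bigr)>0 .
\end{equation}

\begin{lemma}\label{phases}
Suppose that $\mu_1=\mu_\tau=\mu$. There are ground states $h\in H_{K,1}$ and $f\in H_{K,\tau}$, both fixed by $\Theta u(z)=\overline{u(-\bar z)}$, such that $h(\bar z)=h(z)$ and, with $\tilde f(z)=f(\bar z)$,
\[
\arg h\in(-\tfrac\pi3,0),\qquad \arg(\tilde f+f)\in(\tfrac\pi3,\tfrac{2\pi}3),\qquad\arg(\tilde f-f)\in(-\tfrac\pi3,0)\qquad\text{on }T.
\]
\end{lemma}

\begin{proof}
The antilinear involution $\Theta$ preserves each sector, so we may take $h$ and $f$ fixed by it. Let $u=\Theta u$ be a $K$-quasi-periodic eigenfunction with eigenvalue $\mu$, of one of two kinds:
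\begin{itemize}
\item $u\in H_{K,1}$; then let $D$ be the triangle with vertices $0$ and $\frac32\pm\frac{\sqrt3}2i$;
\item $u$ is odd in $x_2$; then let $D=(0,\frac32)\times(0,\frac{\sqrt3}2)$.
\end{itemize}
In both cases $\Im u$ is odd across every side of $D$. It is not identically zero, because $u(z+1)=\bar\tau u(z)$. So it is a Dirichlet eigenfunction of $D$ with eigenvalue $\mu$.

Let $\Phi>0$ be the first Dirichlet eigenfunction of $D$, extended to the plane by odd reflections. The rotations of $D$ about its centre are symmetries of the medium and so preserve $\Phi$. This makes the extension $\Lambda_3$-periodic. It is not $\Lambda$-periodic, since it vanishes on $x_1=0$ but not on $x_1=1$. It therefore has a nonzero Bloch component at $\pm K$, and its eigenvalue is at least $\mu$. Hence $\Im u$ is a multiple of $\Phi$.

Replacing $u$ by $-u$ if necessary, we have $\Im u<0$ on $D$. Then $\Im(e^{i\pi/3}u(z))=-\Im u(z+1)>0$ on $D-1$. Thus
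\begin{equation}\label{window}
\arg u\in(-\tfrac\pi3,0)\quad\text{on }D\cap(D-1)\supset T .
\end{equation}
For the first kind, $D\cap(D-1)$ is the triangle $T'$ with vertices $0,z_A,z_B$. In that case also $u(0)>0$, since $u(0)$ is real and $0\in D-1$.

This gives the bound for $h$. Simplicity and $h(0)\ne0$ give $h(\bar z)=h(z)$.

The argument for the first kind used only the vertical mirrors, the translations and the threefold rotations. It therefore applies, with the origin moved to $z_A$, to $\bar\tau f(z_A+z)$, which is rotation invariant and fixed by $\Theta$. Since $T'-z_A=\bar\tau T'$, a choice of sign gives $\arg f\in(\frac\pi3,\frac{2\pi}3)$ on $T'$ and $\bar\tau f(z_A)>0$. The same bounds on the argument hold for $\tilde f$, and hence for $\tilde f+f$.

Finally, $\tilde f-f$ is of the second kind. As $f(z_B)=0$, its value at $z_A$ is $-f(z_A)$, of argument $-\pi/3$. So \eqref{window} holds for it with no change of sign.
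\end{proof}

\begin{theo}\label{mono}
In every monotone medium $\mu_\tau<\mu_1$. Hence the first two bands meet at $K$ in a Dirac point.
\end{theo}

\begin{proof}
We begin with an inequality. Let $X$ be a $C^1$ vector field, equivariant under the symmetry group, with both components positive in $T$. Let $q$ be bounded, invariant, nonconstant, and nonincreasing in $x_1$ and $x_2$ on $T$. Then
\begin{equation}\label{pos}
\int_\Omega q\,\dv X\,dx=12\int_Tq\,\dv X\,dx=-12\int_TX\cdot Dq>0 .
\end{equation}
Here the components of $-Dq$ are nonnegative measures on $T$, not both zero. To justify the integration by parts, cut off $X$ within distance $\delta$ of $\partial T$. Since $X$ is tangent to the mirrors, the term containing the gradient of the cutoff is $O(\delta)$.

Suppose that $\mu_1=\mu_\tau=\mu$. Put $q=V-\mu\rho$ and
\[
X=\bigl(\Im[\bar h(\tilde f+f)],\ \Re[\bar h(\tilde f-f)]\bigr).
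\]
The eigenfunctions solve $\Delta u=qu$, so they lie in $H^2_{\rm loc}\cap C^1$. By Lemma \ref{phases}, both components of $X$ are positive in $T$. The formula $X_1+iX_2=i(h\overline{\tilde f}-\bar hf)$ shows that $X$ is periodic and equivariant under $z\mapsto\tau z$, $z\mapsto\bar z$ and $z\mapsto-\bar z$. So \eqref{pos} applies.

On the other hand, for $e=\tilde f\pm f$ and $l=1,2$, integration by parts gives
\[
\int_\Omega q\,\partial_l(\bar he)\,dx=\int_\Omega\bigl(\Delta\bar h\,\partial_le+\Delta e\,\partial_l\bar h\bigr)\,dx=0 .
\]
Thus $\int_\Omega q\dv X=0$, a contradiction. So $\mu_1\ne\mu_\tau$ in every monotone medium.

To find the sign, consider $\rho_t=1-t+t\rho$ and $V_t=tV$, which are monotone for $0<t\le1$. At $t=0$ all $\mu_\sigma$ equal $|K|^2$, with ground states $(3|\Omega|)^{-1/2}\sum_{j=0}^2\sigma^je^{iR^jK\cdot x}$. The even part of the squared modulus of this function is $(3+2V_\circ\Re\sigma)/(3|\Omega|)$. First-order perturbation theory gives
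\[
\frac{d}{dt}\Big|_{t=0}(\mu_1-\mu_\tau)=\frac1{|\Omega|}\int_\Omega(V-|K|^2\rho)\,V_\circ\,dx .
\]
This is positive by \eqref{cos} and \eqref{pos} with $X=-\nabla V_\circ$, since $-\Delta V_\circ=\frac{16\pi^2}3V_\circ$. The continuous function $\mu_1-\mu_\tau$ is thus positive for small $t>0$. It has no zero in $(0,1]$, so it is positive at $t=1$.
\end{proof}

\section{Degenerate points that are not conical}\label{s6}

Both counterexamples come from one topological observation.

\begin{lemma}\label{chern}
Let $W_s$, $s\in S^2$, be a family of honeycomb weights, continuous in $L^\infty$. Let $\lambda(s)$ be a continuous branch of simple eigenvalues in $H_{K,\tau}$. If its bundle of eigenlines $L$ has nonzero Chern number, then $C_D=0$ for some $s$.
\end{lemma}

\begin{proof}
By \eqref{vel}, $\vv$ is a complex quadratic form on $L_s$, continuous in $s$, with values in a fixed complex line. If it were nonzero for all $s$, it would trivialize $L\otimes L$. This would force $2c_1(L)=0$.
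\end{proof}

We use the standard fact that for $c_1,c_2>0$ and $s\in S^2$, the two eigenline bundles of
\begin{equation}\label{hopf}
\begin{pmatrix}c_1s_3&c_2(s_1+is_2)\\c_2(s_1-is_2)&-c_1s_3\end{pmatrix}
\end{equation}
have Chern numbers $\pm1$ \cite{Simon}.

\begin{theo}\label{sharp}
Hypotheses (H1) and (H2) hold and $C_D=0$, so that two bands touch at $K$ with splitting $O(|\kappa|^2)$, in each of the following situations:
\begin{enumerate}
\item[(a)] at a higher eigenvalue of some smooth real honeycomb weight of arbitrarily low contrast;
\item[(b)] at the lowest positive eigenvalue of some complex honeycomb weight.
\end{enumerate}
\end{theo}

\begin{proof}
(a) Take $A=I$ and $\rho=1+\varepsilon\varrho_s$. At $\varepsilon=0$, the eigenvalue $7|K|^2$ has the six wave vectors $\tau^jp_l$, where $p_1=(1+3\tau)K$ and $p_2=\overline{p_1}$. Its eigenspace in $H_{K,\sigma}$ has the orthonormal basis $(3|\Omega|)^{-1/2}\sum_j\sigma^je^{i(\tau^jp_l)\cdot x}$, $l=1,2$. In this basis, multiplication by $\varrho_s$ has entries $\sum_j\sigma^j\hat\varrho_s(p_l-\tau^jp_n)$.

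The five dual lattice vectors
\[
(1-\tau)p_1,\qquad(1-\tau)p_2,\qquad p_1-\tau^jp_2\quad(j=0,1,2)
\]
lie in distinct orbits of the sixfold rotation. Indeed, their squared lengths are $21,21,27,12,3$ times $|K|^2$, and $p_1/p_2$ is not a sixth root of unity. On these orbits give $\hat\varrho_s$ the real values $-s_3,s_3,b_0,b_1,b_2$, where $\sum\tau^jb_j=s_1+is_2$ and $\sum b_j=2$. Put $\hat\varrho_s=0$ elsewhere.

The matrix for $\sigma=\tau$ is then \eqref{hopf} with $c_1=c_2=1$, and has eigenvalues $\pm1$. The matrix for $\sigma=1$ has eigenvalues $\pm2\sqrt{1+s_3^2}$. For small $\varepsilon>0$ and all $s$, each of the two perturbed eigenvalues in $H_{K,\tau}$ is therefore simple and is not an eigenvalue in $H_{K,1}$. Its bundle has Chern number $\pm1$. Apply Lemmas \ref{chern} and \ref{pert}.

(b) Use coordinates $z=z_A+e^{t+i\theta}/20$ near $z_A$. On the annulus $|t|<1$ put
\[
A=I+i\gamma\operatorname{sgn}(t)J,\qquad\gamma=\coth3-3/\sinh^23\in(0,1).
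\]
The energy on the annulus is
\[
\int\bigl(|u_t|^2+|u_\theta|^2+2\gamma\operatorname{sgn}(t)\Im(\bar u_tu_\theta)\bigr)\,dt\,d\theta .
\]
Let $\mathfrak m_s$ be the measure $(1+\varepsilon s_1\cos3\theta+\varepsilon s_2\sin3\theta)\,d\theta$ on the circle $t=0$, plus a mass $2\pi(M+\varepsilon s_3)$ spread uniformly over the inner disc $t<-1$. Extend $A$ and $\mathfrak m_s$ by periodicity and by inversion combined with conjugation. Put $A=NI$ off the annuli. Obtain $\rho$ from $\mathfrak m_s$ by spreading the circle measure evenly over $|t|<1/N$ and adding the constant $1/N$. This defines a honeycomb weight.

Let $N\to\infty$, and work in the $K$-quasi-periodic space $H^1$. The mass forms converge in norm, uniformly in $s$, to the compact form $\int|u|^2d\mathfrak m_s$. The energy forms increase to the annular energy, restricted to functions that are constant on the inner discs and on the connected exterior. The exterior constant is zero by quasi-periodicity. The inverses of the energy operators converge strongly, by monotonicity. Their products with the mass operators therefore converge in norm. So the low eigenvalues and eigenspaces converge, uniformly in $s$, to those of the limit problem.

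The limit problem decouples into the annulus at $z_A$ and its inverted copy. For $\varepsilon=0$, separate variables at $z_A$ as $u=U(t)e^{in\theta}$. If $n\ne0$, then $U(\pm1)=0$, and there is the single eigenvalue
\[
E(n)=2n\coth n-2\gamma n .
\]
The function $E$ is strictly convex on $\R$, and $E'(3)=0$ by the choice of $\gamma$. Its unique minimum is $E(3)=18/\sinh^23<1$. For $n=0$, the Rayleigh quotient reduces to
\[
\frac{|U(0)|^2+|U(0)-U(-1)|^2}{|U(0)|^2+M|U(-1)|^2}.
\]
Its lowest eigenvalue is simple, with $U(0),U(-1)>0$. It moves continuously from $1$ to $0$ as $M$ goes from $0$ to $\infty$. Fix $M$ so that it equals $E(3)$.

The modes $n=0$ and $n=3$ are invariant under the threefold rotation about $z_A$, so they lie in $H_{K,\tau}$. Their inverted copies lie in $H_{K,\bar\tau}$. All other eigenvalues are strictly larger. On the span of these two modes, the $\varepsilon$-derivative of the mass form is a matrix \eqref{hopf} plus a multiple of the identity.

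Fix a small $\varepsilon>0$ and then a large $N$. For all $s$, the eigenvalue $\mu_\tau$ is then simple in $H_{K,\tau}$ and smaller than $\mu_1$, and its bundle has Chern number $\pm1$. Lemmas \ref{chern} and \ref{pert} complete the proof.
\end{proof}

\section{Conclusions and discussion}\label{s7}

In a time-reversal invariant honeycomb medium, simplicity in the sector and a nonzero velocity are automatic at the lowest level. The only obstruction to a Dirac point there is a coincidence with the rotation-invariant sector. That obstruction occurs in a homogeneous medium, and it is absent in monotone media. At higher levels, and for complex weights, hypothesis (H3) of \cite{HHZ} cannot be dropped.

Two limitations remain. The proof that $C_D>0$ gives no explicit lower bound, so it does not settle the conjecture of \cite{CW} on the leading coefficient of the velocity at high contrast. Also, Theorem \ref{mono} assumes $A=I$. For TE waves, the computations in \cite{CW} show a triple degeneracy at an intermediate contrast even for circular rods, so a different criterion is needed there.

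\begin{thebibliography}{99}
\bibitem{HHZ} P. Hu, L. Hong and Y. Zhu. Linear and nonlinear electromagnetic waves in modulated honeycomb media. arXiv:1909.04933, 2019.
\bibitem{FW} C. L. Fefferman and M. I. Weinstein. Honeycomb lattice potentials and Dirac points. \emph{J. Amer. Math. Soc.} 25:1169--1220, 2012.
\bibitem{BC} G. Berkolaiko and A. Comech. Symmetry and Dirac points in graphene spectrum. \emph{J. Spectr. Theory} 8:1099--1147, 2018.
\bibitem{LWZ} J. P. Lee-Thorp, M. I. Weinstein and Y. Zhu. Elliptic operators with honeycomb symmetry: Dirac points, edge states and applications to photonic graphene. \emph{Arch. Ration. Mech. Anal.} 232:1--63, 2019.
\bibitem{FLW} C. L. Fefferman, J. P. Lee-Thorp and M. I. Weinstein. Honeycomb Schr\"odinger operators in the strong binding regime. \emph{Comm. Pure Appl. Math.} 71:1178--1270, 2018.
\bibitem{LLZ} W. Li, J. Lin and H. Zhang. Dirac points for the honeycomb lattice with impenetrable obstacles. arXiv:2206.12077, 2022.
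\bibitem{LLQZ} W. Li, J. Lin, J. Qiu and H. Zhang. Mathematical theory for photonic Hall effect in honeycomb photonic crystals. arXiv:2512.24477.
\bibitem{CW} M. Cassier and M. I. Weinstein. High contrast elliptic operators in honeycomb structures. arXiv:2103.16682, 2021.
\bibitem{HLL} Y. Huang, B. Li and P. Liu. Dirac points in high-contrast dielectric honeycomb structures. arXiv:2610.19426, 2026.
\bibitem{HHN} B. Helffer, T. Hoffmann-Ostenhof and N. Nadirashvili. Periodic Schr\"odinger operators and Aharonov--Bohm Hamiltonians. \emph{Mosc. Math. J.} 3:45--61, 2003.
\bibitem{Gale} D. Gale. A theorem on flows in networks. \emph{Pacific J. Math.} 7:1073--1082, 1957.
\bibitem{Simon} B. Simon. Holonomy, the quantum adiabatic theorem, and Berry's phase. \emph{Phys. Rev. Lett.} 51:2167--2170, 1983.
\bibitem{Kato} T. Kato. \emph{Perturbation Theory for Linear Operators}. Second edition, Springer, 1976.
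\bibitem{Sullivan} D. Sullivan. Combinatorial invariants of analytic spaces. In \emph{Proceedings of Liverpool Singularities Symposium I}, Lecture Notes in Math. 192, Springer, 1971.
\bibitem{Meyers} N. G. Meyers. An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations. \emph{Ann. Scuola Norm. Sup. Pisa} 17:189--206, 1963.
\bibitem{Al} G. Alessandrini. Strong unique continuation for general elliptic equations in 2D. \emph{J. Math. Anal. Appl.} 386:669--676, 2012.
\end{thebibliography}

\end{document}
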